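\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\Av}{\operatorname*{\mathbb E}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Low-lying zeros of elliptic curves: a short proof]
{Low-lying Zeros of the Family of All Elliptic Curves: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Katz--Sarnak philosophy assigns orthogonal symmetry to the family of all
elliptic curves over $\mathbb Q$. Under the Generalized Riemann Hypothesis,
Young confirmed the resulting prediction for the 1-level density when the
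Fourier transform of the test function is supported in $(-\frac79,\frac79)$.

We give a short proof of this theorem in the same range. The main character sum
is bounded by one mean square estimate, so that stationary phase, Weyl's
inequality and the division into cases are no longer needed. The Riemann
Hypothesis is assumed for Dirichlet L-functions only, and it is used once.
\end{abstract}
\maketitle

\section{Introduction}
According to Katz and Sarnak \cite{KS}, the zeros near the central point in a
family of L-functions are distributed like the eigenvalues near $1$ of a large
random matrix from a classical compact group. The simplest statistic on which to
test this is the 1-level density. For elliptic curves it also bounds the average
analytic rank, and the bound improves as the admissible test functions become
more concentrated at the origin.

Young \cite{Y} computed the 1-level density of the family $y^2=x^3+ax+b$ for a
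class of test functions large enough to bring the average rank below $2$. The
purpose of this paper is to prove his theorem by a much shorter argument. As in
\cite{Y}, the Generalized Riemann Hypothesis (GRH) is a hypothesis of the
theorem, but here it refers to Dirichlet L-functions alone.

\section{Preliminaries}\label{sec:prelim}
Our notation mostly follows \cite{Y}. We write $e(x)=e^{2\pi ix}$ and
$\widehat f(y)=\int f(x)e(-x\cdot y)\,dx$. The letters $p$ and $\ell$ denote
primes, and $\rad k$ is the product of the primes dividing $k$. In an expression
$e(m\bar n/q)$, the bar denotes the inverse modulo $q$. The symbol
$\Av_{n\,(q)}$ denotes the average over the \emph{reduced} residue classes $n$
modulo $q$. For odd $n$ we put $\theta_n=1$ or $i$ according as $n\equiv1$ or
$3\pmod4$, so that $\theta_p\sqrt p$ is the quadratic Gauss sum modulo $p$.

For positive integers $a,b$ let $E=E_{a,b}$ be the curve $y^2=x^3+ax+b$, with
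discriminant $\Delta=-16(4a^3+27b^2)$ and conductor $N$. We normalize $L(s,E)$
to have central point $s=1$, and set
\[
-\frac{L'}{L}(s,E)=\sum_n\frac{c_E(n)\Lambda(n)}{n^s},\qquad
\lambda_{a,b}(p)=-\sum_{x\bmod p}\leg{x^3+ax+b}{p}\quad(p>3).
\]
We use the following standard facts \cite{Si1,Si2}. The conductor divides
$\Delta$, and $p\mid N$ whenever $p\,\|\,\Delta$. Hasse's bound gives
$|c_E(p^j)|\le2p^{j/2}$ and $|\lambda_{a,b}(p)|\le2\sqrt p$. For $p>3$ the
equation is minimal at $p$ if $p^4\nmid a$, and so
\begin{equation}\label{eq:coeff}
c_E(p)=\lambda_{a,b}(p)\ \text{ if }p^4\nmid a,\qquad
c_E(p^2)=\lambda_{a,b}(p)^2-2p\ \text{ if }p\nmid\Delta.
\end{equation}

Let $\phi$ be an even Schwartz function with $\widehat\phi$ compactly supported.
For large $X$ put
\[
D(E;\phi)=\sum_\gamma\phi\left(\frac{\gamma}{2\pi}\log X\right),
\]
where $1+i\gamma$ runs over the nontrivial zeros of $L(s,E)$ with multiplicity.
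Since $\phi$ is entire, this makes sense whether or not $\gamma$ is real. Let
$\mathcal F$ be the family of all $E_{a,b}$, indexed by the pairs $(a,b)$. Fix
$w\in C_0^\infty((0,\infty)^2)$ with $\widehat w(0,0)\ne0$, and define
\[
A=X^{1/3},\qquad B=X^{1/2},\qquad
w_X(E_{a,b})=w\left(\frac aA,\frac bB\right),
\]
\[
\mathcal D(\mathcal F;\phi,w_X)=\sum_{E\in\mathcal F}D(E;\phi)w_X(E),\qquad
W_X(\mathcal F)=\sum_{E\in\mathcal F}w_X(E)\sim\widehat w(0,0)AB.
\]
Implied constants may depend on $w$, $\phi$ and a small number
$\eps\in(0,\frac1{100})$.

We need one consequence of GRH. For any character $\chi$ modulo $q$, the series
$Z(s,\chi)=\sum_p\chi(p)p^{-s}\log p$ continues holomorphically to
$\operatorname{Re}s>\frac12$, apart from a simple pole of residue $1$ at $s=1$
when $\chi$ is principal. Moreover, for $s=\sigma+it$,
\begin{equation}\label{eq:GRH}
Z(s,\chi)\ll\log\bigl(q(|t|+2)\bigr)
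\qquad(\tfrac12+\eps\le\sigma\le2,\ \ |s-1|\ge\tfrac14).
\end{equation}
Indeed, in this region $Z(s,\chi)=-\frac{L'}{L}(s,\chi^*)+O(\log 2q)$, where
$\chi^*$ is the primitive character inducing $\chi$. The bound then follows from
the partial fraction expansion of $L'/L$ \cite[\S\S15--16]{D}, because $s$ is at
distance at least $\eps$ from every zero.

\section{Summary of Results}
\subsection{Main results}
We prove the main theorem of \cite{Y} (Theorem 3.1 there) in the following form.

\begin{theorem}[Young]\label{thm:main}
Assume GRH for Dirichlet L-functions. If
$\operatorname{supp}\widehat\phi\subset(-\frac79,\frac79)$, then
\[
\mathcal D(\mathcal F;\phi,w_X)=
\left[\widehat\phi(0)+\frac12\phi(0)+O\left(\frac1{\log X}\right)\right]
W_X(\mathcal F)\qquad\text{as }X\to\infty.
\]
\end{theorem}

\begin{corollary}[Young]\label{cor:rank}
Assume in addition that $w\ge0$ and that every $L(s,E)$ satisfies the Riemann
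Hypothesis. Then the average analytic rank in $\mathcal F$, weighted by $w_X$,
is at most $\frac{25}{14}+o(1)$.
\end{corollary}

The earlier rank bounds of Brumer \cite{Br} and Heath-Brown \cite{HB} correspond
to the values $\frac59$ and $\frac23$ in place of $\frac79$. Later, Baier and
Zhao \cite{BZ} proved the density theorem without GRH for support in
$(-\frac7{10},\frac7{10})$. The other families studied in \cite{Y} are not
considered here.

Our proof begins in the same way as those in \cite{HB} and \cite{Y}. Poisson
summation and the reciprocity law, first used in this problem by Heath-Brown,
lead to sums of the shape
\begin{equation}\label{eq:shape}
\sum_k\sum_p\leg kp\sum_h
e\left(\frac{h^3\bar p}{k^2}\right)e\left(-\frac{h^3}{k^2p}\right).
\end{equation}
Young removes the common factor $(h^3,k^2)$, expands the first exponential in
characters, and applies GRH to both $h$ and $p$, one character at a time. To
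separate the variables in the second exponential he estimates a double Mellin
transform by stationary phase \cite[Appendix A]{Y}. There are then four cases,
depending on which characters are principal. One of them needs Weyl's
inequality, and another needs a further exponential sum estimate
\cite[Appendix B]{Y}. Baier and Zhao build on the same decomposition and the
same three estimates, replacing GRH by zero density and mean value theorems.

We do not separate $h$ from $p$. Instead we view the whole sum over $h$ as one
function of the residue class of $p$ modulo $q=4k^2$ and of the size of $p$. If
$K$ is the length of the sum over $k$, this function oscillates in $\log p$ at a
rate $O(T)$, where $T=K^2/k^2$. By GRH and Parseval's identity, such a function
can be summed over primes $p\asymp P$ with an error of about $(qTP)^{1/2}$ times
its root mean square. The point is that
\[
qT=4K^2\quad\text{for every }k,
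\]
so small and large $k$ need no separate treatment. The mean square is bounded by
counting solutions of $h_1^3\equiv h_2^3$ modulo $(\rad k)^2$, and the main term
by a convergent Euler product.

The tools themselves are classical. The estimate for the sum over primes (Lemma
\ref{lem:primes}) is a smooth dual form of the conditional mean square bounds of
Tur\'an \cite{T}, Selberg \cite{Se} and Prachar \cite{P} for primes in
progressions and short intervals. The use of a mean square and of a congruence
between cubes goes back to Heath-Brown \cite[\S\S4--5]{HB}, who applies them
after replacing the primes by all integers. We average the squares of primes
over the family, as in \cite{Br} and \cite[\S5]{BZ}, which avoids symmetric
square L-functions.

\subsection{Structure of the paper}
Section \ref{sec:method} reduces Theorem \ref{thm:main} to three estimates.
They are proved in Sections \ref{sec:cond}--\ref{sec:central}. The last of them
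uses three independent lemmas, which are proved in Sections
\ref{sec:primes}--\ref{sec:complete}.

\section{General Method of Proof}\label{sec:method}
Since $E$ is modular \cite{BCDT}, the explicit formula \cite[Theorem 5.12]{IK}
applies. Uniformly in $E$, it gives
\begin{equation}\label{eq:explicit}
D(E;\phi)=\widehat\phi(0)\frac{\log N}{\log X}
-\frac2{\log X}\sum_n\frac{c_E(n)\Lambda(n)}{n}\,
\widehat\phi\left(\frac{\log n}{\log X}\right)+O\left(\frac1{\log X}\right).
\end{equation}
Under the hypotheses of Theorem \ref{thm:main} we shall show that
\begin{gather}
\sum_{E\in\mathcal F}w_X(E)\log N=W_X(\mathcal F)\log X+O(AB),\label{eq:I}\\
\sum_{E\in\mathcal F}w_X(E)c_E(p^2)=-p\,W_X(\mathcal F)+O(AB+Ap^2)
\qquad(p>3),\label{eq:II}\\
\mathcal P:=\sum_{p>3}\frac{\log p}{p}\,
\widehat\phi\left(\frac{\log p}{\log X}\right)
\sum_{a,b}\lambda_{a,b}(p)\,w\left(\frac aA,\frac bB\right)\ll AB.\label{eq:III}
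\end{gather}

To deduce the theorem, multiply \eqref{eq:explicit} by $w_X(E)$, sum over $E$,
and ignore errors of size $O(AB/\log X)$. By \eqref{eq:I} the first term gives
$\widehat\phi(0)W_X(\mathcal F)$. The terms $n=p^j$ with $p\le3$ or $j\ge3$ are
negligible by Hasse's bound. So are the terms $n=p>3$, by \eqref{eq:III} and
\eqref{eq:coeff}, since only $O(AB/p^4)$ of our curves have $p^4\mid a$. The
terms $n=p^2$ have $p\le B$, so by \eqref{eq:II} and Mertens' theorem they give
\[
\frac{2W_X(\mathcal F)}{\log X}\sum_{p>3}\frac{\log p}p\,
\widehat\phi\left(\frac{2\log p}{\log X}\right)+O\left(\frac{AB}{\log X}\right)
=\frac12\phi(0)W_X(\mathcal F)+O\left(\frac{AB}{\log X}\right).
\]
It therefore suffices to prove \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III}.

\section{Proof of Theorem \ref{thm:main}}
\subsection{The Conductor Condition}\label{sec:cond}
\begin{lemma}
The estimate \eqref{eq:I} holds.
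\end{lemma}
\begin{proof}
We have $|\Delta|\asymp X=B^2$ on the support of $w_X$. Let $m^2$ be the largest
square dividing $\Delta$. The integer $\Delta/N$ divides the squarefull part of
$\Delta$, and hence divides $m^3$. Thus
\[
|\log N-\log X|\ll1+\log m=1+\sum_{d^2\mid\Delta}\Lambda(d).
\]
Fix $a$ and a prime power $d=p^j\ll B$, and count the $b\ll B$ with
$d^2\mid\Delta$. If $p\nmid6a$, they lie in at most two classes modulo $d^2$, so
there are $O(1+B/d^2)$ of them. For any $a$, two solutions $b,b'$ satisfy
$d^2\mid432(b-b')(b+b')$. Then $d$ divides one of $432(b\pm b')$, so there are
$O(B/d)$ solutions. We use this second bound for the $O(A/p)$ positive $a\ll A$
with $p\mid6a$. It follows that
\[
\sum_{E\in\mathcal F}|w_X(E)|\sum_{d^2\mid\Delta}\Lambda(d)
\ll\sum_{d=p^j\ll B}\left(A+\frac{AB}{d^2}+\frac{AB}{pd}\right)\log p\ll AB.
\qedhere
\]
\end{proof}

\subsection{The Squares of Primes}
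\begin{lemma}
The estimate \eqref{eq:II} holds.
\end{lemma}
\begin{proof}
The sum $\sum_{b\bmod p}\leg{(b+u)(b+v)}p$ equals $p-1$ if $u\equiv v\pmod p$,
and $-1$ otherwise. Opening the square, we find that
\[
\frac1p\sum_{b\bmod p}\lambda_{a,b}(p)^2
=\#\{(x,y)\in\mathbb F_p^2:\ x\ne y,\ x^2+xy+y^2=-a\}=p+O\bigl((a,p)\bigr).
\]
Here we used that the conic has $p\pm1$ affine points if $p\nmid a$, and fewer
than $2p$ if $p\mid a$. The sum of $w(a/A,b/B)$ over $b$ in a given class modulo
$p$ is $p^{-1}\sum_bw(a/A,b/B)+O(1)$, by comparison with an integral. Also
$p\mid\Delta$ for at most two classes $b$. Hence \eqref{eq:coeff} and Hasse's
bound give
\[
\sum_b\bigl(c_E(p^2)+p\bigr)\,w\left(\frac aA,\frac bB\right)\ll(a,p)B+p^2.
\]
Summing over the positive $a\ll A$ proves the lemma.
\end{proof}

\subsection{The Central Estimate}\label{sec:central}
\begin{lemma}\label{lem:central}
Under the hypotheses of Theorem \ref{thm:main} we have
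$\mathcal P\ll ABX^{-\delta}$ for some $\delta>0$. In particular,
\eqref{eq:III} holds.
\end{lemma}
\begin{proof}
We first pass to the dual sum. The substitution $y=x^3+ax+b$ gives
\[
\sum_{a,b\bmod p}\lambda_{a,b}(p)\,e\left(\frac{ah+bk}p\right)
=-\sum_{y\bmod p}\leg ype\left(\frac{ky}p\right)
\sum_{x,a\bmod p}e\left(\frac{a(h-kx)-kx^3}p\right).
\]
This vanishes if $p\mid k$. Otherwise the sum over $a$ forces $x\equiv h\bar k$,
and the value is $-\theta_pp^{3/2}\leg kpe(-h^3\bar k^2/p)$.

Choose $\nu<\frac79$ with $\operatorname{supp}\widehat\phi\subset[-\nu,\nu]$.
Fix $g\in C_0^\infty((1,4))$ with $\sum_{j\in\mz}g(x/2^j)=1$ for $x>0$. Poisson
summation modulo $p$ in $a$ and $b$ now yields
\[
\mathcal P=-AB\sum_P\frac{S(P)}{P^{3/2}},\qquad
S(P)=\sum_{p>3}\theta_p\log p\sum_{\substack{h,k\in\mz\\ p\nmid k}}
\leg kpe\left(-\frac{h^3\bar k^2}p\right)U_{h,k}(p),
\]
where $P$ runs over the powers of $2$ in $[1,X^\nu]$ and
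\[
U_{h,k}(x)=\left(\frac xP\right)^{-3/2}g\left(\frac xP\right)
\widehat\phi\left(\frac{\log x}{\log X}\right)
\widehat w\left(\frac{hA}x,\frac{kB}x\right).
\]
This function is supported in $(P,4P)$. Since $\widehat w$ is a Schwartz
function,
\begin{equation}\label{eq:U}
U_{h,k}(x)\ll1,\qquad xU_{h,k}'(x)\ll1,\qquad\text{uniformly in }h,k,P,X.
\end{equation}

Put
\[
H=X^{2\eps}P/A,\qquad K=X^{3\eps}P/B,\qquad\text{so that}\quad H^3=PK^2.
\]
The terms with $|h|>H$ or $|k|>K$ contribute $O(X^{-1})$ to $S(P)$, by the rapid
decay of $\widehat w$. If $K<1$ there are no other terms, so we assume $K\ge1$.
Then $P>\max(3,K)$, and the conditions $p>3$ and $p\nmid k$ are automatic for
$0<|k|\le K$. The terms with $h=0$ contribute $O(PK)$. To the remaining terms we
apply the reciprocity law
\[
\frac{\bar k^2}p+\frac{\bar p}{k^2}\equiv\frac1{k^2p}\pmod1,
\]
and obtain
\begin{equation}\label{eq:S}
S(P)=\sum_{0<|k|\le K}\ \sum_{p\nmid2k}f_k(p,p)\log p+O(PK),
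\end{equation}
where
\[
f_k(n,x)=\theta_n\leg kn\sum_{0<|h|\le H}e\left(\frac{h^3\bar n}{k^2}\right)
z_{h,k}(x),\qquad
z_{h,k}(x)=e\left(-\frac{h^3}{k^2x}\right)U_{h,k}(x).
\]
The Jacobi symbol $\leg kn$, for positive $n$ prime to $2k$, is a real character
modulo $4|k|$. So $f_k(n,x)$ is a function of the reduced class $n$ modulo
$q=4k^2$.

Let $T=K^2/k^2\ge1$. For $|h|\le H$ and $x\ge P$ we have $|h|^3/(k^2x)\le T$.
Hence \eqref{eq:U} gives $z_{h,k}\ll1$ and $xz_{h,k}'\ll T$. By Lemma
\ref{lem:meansquare}, for every $x$,
\[
\Av_{n\,(q)}\Bigl(|f_k(n,x)|^2+T^{-2}|x\,\partial_xf_k(n,x)|^2\Bigr)
\ll X^\eps\left(H+\frac{H^2}{(\rad k)^2}\right).
\]
Since $qT=4K^2$, Lemma \ref{lem:primes} shows that
\begin{equation}\label{eq:onek}
\sum_{p\nmid2k}f_k(p,p)\log p=\sum_{0<|h|\le H}G(h,k)I(h,k)
+O\left(X^{4\eps}KP^{1/2}\Bigl(H^{1/2}+\frac H{\rad k}\Bigr)\right),
\end{equation}
where
\begin{equation}\label{eq:G}
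G(h,k)=\Av_{n\,(4k^2)}\theta_n\leg kne\left(\frac{h^3\bar n}{k^2}\right),
\qquad I(h,k)=\int_0^\infty z_{h,k}(x)\,dx.
\end{equation}

It remains to sum \eqref{eq:onek} over $k$. For the error term we use
\[
\sum_{1\le k\le K}\frac1{\rad k}\le K^\eps\sum_{k\ge1}\frac{k^{-\eps}}{\rad k}
=K^\eps\prod_\ell\left(1+\frac1{\ell(\ell^\eps-1)}\right)\ll K^\eps.
\]
For the main term, one integration by parts gives
\[
I(h,k)=-\frac{k^2}{2\pi ih^3}\int_0^\infty e\left(-\frac{h^3}{k^2x}\right)
\bigl(x^2U_{h,k}(x)\bigr)'\,dx.
\]
Together with \eqref{eq:U} and the trivial bound, this shows that
\[
I(h,k)\ll P\min\left(1,\frac{Pk^2}{|h|^3}\right)
\le P\,(PK)^{1/3+\eps}\left|\frac k{h^3}\right|^{1/3+\eps}.
\]
By Lemma \ref{lem:complete}, the main terms therefore sum to
$O(P(PK)^{1/3+\eps})$. Inserting these bounds in \eqref{eq:S}, we get
\begin{align*}
\frac{S(P)}{P^{3/2}}
&\ll X^{5\eps}\left(\frac{K^2H^{1/2}}P+\frac{KH}P+\frac{K^{1/3}}{P^{1/6}}
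+\frac K{P^{1/2}}\right)\\
&\ll X^{12\eps}\left(\frac{P^{3/2}}{X^{7/6}}+\frac P{X^{5/6}}
+\frac{P^{1/6}}{X^{1/6}}\right).
\end{align*}
As $P\le X^\nu$ with $\nu<\frac79$, this is bounded by a fixed negative power of
$X$ once $\eps$ is small enough. There are $O(\log X)$ values of $P$, and the
lemma follows.
\end{proof}

\subsection{An Estimate for a Sum over Primes}\label{sec:primes}
This is the only place where GRH is used.

\begin{lemma}\label{lem:primes}
Assume GRH. Let $q$ be a positive integer and let $P,T\ge1$. For each reduced
class $n$ modulo $q$, let $f(n,\cdot)\in C_0^\infty((P,4P))$. Suppose that
\[
\Av_{n\,(q)}\Bigl(|f(n,x)|^2+T^{-2}|x\,\partial_xf(n,x)|^2\Bigr)\le M^2
\qquad\text{for all }x.
\]
Then
\[
\sum_{p\nmid q}f(p,p)\log p=\int_0^\infty\Av_{n\,(q)}f(n,x)\,dx
+O_\eps\bigl(M(qTP)^{1/2+\eps}\bigr).
\]
\end{lemma}
\begin{proof}
Expand $f(n,x)=\sum_{\chi\bmod q}f_\chi(x)\chi(n)$, and let
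$F_\chi(s)=\int_0^\infty f_\chi(x)x^{s-1}dx$. This function is entire and decays
rapidly in vertical strips. By Mellin inversion,
\[
\sum_{p\nmid q}f(p,p)\log p
=\sum_\chi\frac1{2\pi i}\int_{(2)}F_\chi(s)Z(s,\chi)\,ds.
\]
Move the contour to the line $\sigma=\frac12+\eps$. The pole at $s=1$
contributes $F_{\chi_0}(1)$, which is the stated main term. On the new line we
apply Cauchy's inequality in $\chi$ and $t$ together, with the weight
$1+t^2/T^2$. By \eqref{eq:GRH},
\[
\sum_\chi\int_\mr\frac{|Z(\sigma+it,\chi)|^2}{1+t^2/T^2}\,dt\ll qT\log^2(2qT).
\]
The Mellin transform of $xf_\chi'(x)$ is $-sF_\chi(s)$. So Plancherel's theorem
in $t$ and orthogonality in $\chi$ give
\begin{align*}
\sum_\chi\int_\mr|F_\chi(\sigma+it)|^2\Bigl(1+\frac{t^2}{T^2}\Bigr)dt
&\le2\pi\int_P^{4P}\Av_{n\,(q)}\Bigl(|f|^2+T^{-2}|x\,\partial_xf|^2\Bigr)
x^{2\sigma-1}dx\\
&\ll M^2P^{1+2\eps}.
\end{align*}
The geometric mean of these two bounds is $O(M(qTP)^{1/2+\eps})$.
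\end{proof}

\subsection{A Mean Square Estimate}
\begin{lemma}\label{lem:meansquare}
Let $k$ be a nonzero integer, let $H>0$, and let $|z_h|\le1$. Then
\[
\Av_{n\,(4k^2)}\Bigl|\sum_{0<|h|\le H}z_h\,
e\Bigl(\frac{h^3\bar n}{k^2}\Bigr)\Bigr|^2
\ll_\eps|k|^\eps\left(H+\frac{H^2}{(\rad k)^2}\right).
\]
\end{lemma}
\begin{proof}
Replace $\bar n$ by $n$, and extend the sum to all classes modulo $4k^2$ by
positivity. By orthogonality, the left side is at most $4k^2/\varphi(4k^2)$
times the number of pairs $h_1,h_2$ with $h_1^3\equiv h_2^3\pmod{k^2}$. We weaken
this to a congruence modulo $r^2$, where $r=\rad k$.

For each $d\mid r$ there are at most $2H/d$ values of $h_1$ with $(h_1,r)=d$.
Fix one. Then $d\mid h_2$, as $d$ is squarefree. For each $\ell\mid r/d$ there
are at most three possibilities for $h_2$ modulo $\ell^2$, as
$(\mz/\ell^2\mz)^\times$ is cyclic. So $h_2$ lies in at most $3^{\omega(r)}$
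classes modulo $d(r/d)^2=r^2/d$, where $\omega(r)$ is the number of primes
dividing $r$. The number of pairs is therefore at most
\[
3^{\omega(r)}\sum_{d\mid r}\frac{2H}d\left(1+\frac{2Hd}{r^2}\right)
\ll6^{\omega(r)}\left(H+\frac{H^2}{r^2}\right).
\]
Finally, $6^{\omega(r)}\cdot4k^2/\varphi(4k^2)\ll|k|^\eps$.
\end{proof}

\subsection{A Complete Character Sum}\label{sec:complete}
\begin{lemma}\label{lem:complete}
Let $G(h,k)$ be given by \eqref{eq:G}. For every $s>\frac13$,
\[
\sum_{h\ne0}\sum_{k\ne0}|G(h,k)|\left|\frac k{h^3}\right|^s<\infty.
\]
\end{lemma}
\begin{proof}
The factor $\theta_n\leg kn$ is unchanged when $n$ is inverted modulo $4k^2$, so
we may replace $\bar n$ by $n$ in \eqref{eq:G}. For a prime $\ell$, write
$\ell^u\,\|\,h$ and $\ell^v\,\|\,k$. By quadratic reciprocity,
$\theta_n\leg kn=\prod_{\ell\mid2k}\xi_\ell(n)$. Here
$\xi_\ell(n)=\leg n\ell^v$ for odd $\ell$, while $\xi_2(n)$ has absolute value
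$1$ and depends only on $n$ modulo $(8,4k^2)$. The Chinese remainder theorem
gives
\[
G(h,k)=\prod_{\ell\mid2k}G_\ell,\qquad
G_\ell=\Av_n\,\xi_\ell(n)\,e\bigl(m_\ell\,n\,\ell^{3u-2v}\bigr),
\]
where $m_\ell$ is an integer prime to $\ell$, and $n$ runs over the reduced
classes modulo the $\ell$-part of $4k^2$.

For odd $\ell$, the shift $n\mapsto n+\ell$ multiplies each term by
$e(m_\ell\ell^{3u-2v+1})$. Hence $G_\ell=0$ unless $2v\le3u+1$. In the same way,
the shift $n\mapsto n+8$ shows that $G_2=0$ unless $2v\le3u+3$. For odd $\ell$
we also note two values:
\begin{align*}
G_\ell&=\Av_n\leg n\ell=0&&\text{if }(u,v)=(1,1),\\
G_\ell&=\Av_n\,e\left(\frac{m_\ell n}\ell\right)=-\frac1{\ell-1}
&&\text{if }(u,v)=(1,2).
\end{align*}
In all other cases we use $|G_\ell|\le1$, with $G_\ell=1$ for $\ell\nmid2k$.
These bounds depend only on $\ell,u,v$. Allowing for the signs of $h$ and $k$,
the series is thus at most $4\prod_\ell R_\ell$, where
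\[
R_2=\sum_{u\ge0}\ \sum_{0\le2v\le3u+3}2^{-s(3u-v)}<\infty
\]
and, for odd $\ell$,
\[
R_\ell=1+\ell^{-3s}+\frac{\ell^{-s}}{\ell-1}
+\sum_{u\ge2}\ \sum_{0\le2v\le3u+1}\ell^{-s(3u-v)}.
\]
In the last sum $v<2u$, so $3u-v\ge u+1$. Summing the geometric series gives
$R_\ell=1+O(\ell^{-3s}+\ell^{-1-s})$, and the product converges.
\end{proof}

This completes the proof of Lemma \ref{lem:central}, and hence of Theorem
\ref{thm:main}.

\subsection{Proof of Corollary \ref{cor:rank}}
The deduction is the usual one \cite{ILS,Y}. Take an even real function
$\psi\in C_0^\infty((-\frac7{18},\frac7{18}))$ with $\int\psi=1$, and let
$\phi=\widehat\psi^{\,2}$. Then $\phi\ge0$ on $\mr$, $\phi(0)=1$, and
$\widehat\phi=\psi*\psi$ is supported in $(-\frac79,\frac79)$. Since every
$\gamma$ is real, the analytic rank of $E$ is at most $D(E;\phi)$. By Theorem
\ref{thm:main}, its average is at most $\int\psi^2+\frac12+o(1)$. Letting $\psi$
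approach the constant $\frac97$ on $(-\frac7{18},\frac7{18})$ in $L^2$, we obtain
the bound $\frac97+\frac12=\frac{25}{14}$. \qed

\begin{thebibliography}{BCDT}

\bibitem[BZ]{BZ} S. Baier and L. Zhao, \emph{On the low-lying zeros of
Hasse--Weil $L$-functions for elliptic curves}, Adv. Math. \textbf{219} (2008),
952--985; arXiv:0708.2987.

\bibitem[BCDT]{BCDT} C. Breuil, B. Conrad, F. Diamond and R. Taylor, \emph{On
the modularity of elliptic curves over $\mathbb Q$: wild $3$-adic exercises},
J. Amer. Math. Soc. \textbf{14} (2001), 843--939.

\bibitem[Br]{Br} A. Brumer, \emph{The average rank of elliptic curves. I},
Invent. Math. \textbf{109} (1992), 445--472.

\bibitem[D]{D} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The average analytic rank of elliptic
curves}, Duke Math. J. \textbf{122} (2004), 591--623; arXiv:math/0305114.

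\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[ILS]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of
families of $L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem[KS]{KS} N. M. Katz and P. Sarnak, \emph{Random Matrices, Frobenius
Eigenvalues, and Monodromy}, Amer. Math. Soc. Colloq. Publ. 45, 1999.

\bibitem[P]{P} K. Prachar, \emph{Generalisation of a theorem of A. Selberg on
primes in short intervals}, Topics in Number Theory (Debrecen, 1974), Colloq.
Math. Soc. J\'anos Bolyai 13, North-Holland, 1976, 267--280.

\bibitem[Se]{Se} A. Selberg, \emph{On the normal density of primes in small
intervals, and the difference between consecutive primes}, Arch. Math. Naturvid.
\textbf{47} (1943), 87--105.

\bibitem[Si1]{Si1} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves},
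Graduate Texts in Mathematics 106, Springer, 1986.

\bibitem[Si2]{Si2} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of
Elliptic Curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem[T]{T} P. Tur\'an, \emph{\"Uber die Primzahlen der arithmetischen
Progression}, Acta Sci. Math. (Szeged) \textbf{8} (1937), 226--235.

\bibitem[Y]{Y} M. P. Young, \emph{Low-lying zeros of families of elliptic
curves}, J. Amer. Math. Soc. \textbf{19} (2006), 205--250; arXiv:math/0406330.

\end{thebibliography}
\end{document}
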